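\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cR}{{\mathcal R}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title{\bf Optimal Reconstruction of Sets of Finite Perimeter in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The points of a Poisson process of intensity $\lambda$ are labelled according to whether they lie in an unknown set $A$ of finite perimeter. We ask how well $A$ can be recovered by any method. In the $d$-dimensional ball of volume one, and in Gaussian space, we find the exact limit of the minimax error as $d\to\infty$ with $d^k\ll\lambda\ll d^{k+1}$. In the ball the error is at most $\Per(A)/(2\sqrt{e(k+1)})+o(1)$, and this constant is optimal. The proof rests on an isoperimetric inequality of order $k$, whose case $k=0$ is the Gaussian isoperimetric inequality. In the whole of $\R^d$ the optimal error has order $d^{-1/2}\Per(A)\lambda^{-1/d}$, so the Poisson--Voronoi approximation loses a factor of order $\sqrt d$.
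\end{abstract}

\noindent
AMS Subject classification: Primary 60D05, 62C20; secondary 60E15, 68Q32.
\newline\noindent
{\em Key words and phrases.} Set estimation, Poisson--Voronoi approximation, perimeter, minimax error, Gaussian isoperimetric inequality, Wiener chaos

\section{Introduction}

Consider an unknown Borel set $A\subset\R^d$ and a Poisson point process $\eta$ whose points are labelled according to whether they belong to $A$. The task is to produce, from the labelled points alone, a set $\hat A$ whose symmetric difference with $A$ is small.

A classical solution is the \emph{Poisson--Voronoi approximation}
$$
A_\eta=\{z\in\R^d:\ \text{the point of $\eta$ nearest to $z$ lies in $A$}\}.
$$
It goes back to Khmaladze and Toronjadze \cite{KT}, and Penrose \cite{Pen} proved its consistency for Borel sets. Let $\eta$ be homogeneous of intensity $\lambda$. Extending the work of Heveling and Reitzner \cite{HR} on convex bodies, Reitzner, Spodarev and Zaporozhets \cite{RSZ} showed that for every set of finite volume and perimeter
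\begin{equation}\label{rsz}
\E\Vol(A\Delta A_\eta)=c_d\Per(A)\lambda^{-1/d}(1+o(1)),\quad\lambda\to\infty.
\end{equation}
Here $c_d=2d^{-2}\Gamma(1/d)\kappa_{d-1}\kappa_d^{-1-1/d}$, and $\kappa_d$ is the volume of the unit ball. The fluctuations of $A_\eta$ were later studied in \cite{Sch,TY,LV,LSY}, and a variant built from Delaunay cells in \cite{RS}.

All of these papers analyse a given method. Formula \eqref{rsz} raises a more basic question: \emph{what is the smallest error that any method can guarantee in terms of the perimeter?}

In a fixed dimension the exponent $1/d$ cannot be improved uniformly in $A$, by standard minimax arguments \cite{KTs}. These arguments do not say how the answer depends on $d$. In high dimensions the closest earlier work is that of Klivans, O'Donnell and Servedio \cite{KOS}. They showed that polynomial regression recovers a set of Gaussian perimeter at most $P$, with error $\eps$, from $d^{O(P^2/\eps^2)}$ Gaussian points, and that an exponential dependence on $P^2$ is unavoidable. The unspecified constant sits in the exponent, so this leaves the order of magnitude of the sample size open.

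We answer the question exactly when the number of points is polynomial in the dimension (Theorem~\ref{main}). The minimax error is a step function of $\log\lambda/\log d$ which can jump only at the integers, and the heights of its steps solve a one-dimensional variational problem. This gives the required sample size up to a constant factor, instead of a constant factor in the exponent (Corollary~\ref{size}). The geometric core is a sharp isoperimetric inequality of order $k$ (Theorem~\ref{iso}).

In the homogeneous setting of \eqref{rsz} we locate the optimal constant within a factor $1.42$ for large $d$ (Theorem~\ref{whole}). It has order $d^{-1/2}$, whereas $c_d$ tends to a positive limit.

Some ingredients come from elsewhere. We write a polynomial of Gaussian variables as a function of a bounded number of almost independent, almost Gaussian polynomials. Such decompositions are due to Kane \cite{Kane} and to De and Servedio \cite{DS}, and De, Mossel and Neeman \cite{DMN} applied them to noise stability. We give a short proof of the version we need. Our main point is that the degree of each building block controls both its cost in perimeter and its cost in sample size, so that Bobkov's inequality \cite{Bob} can be applied conditionally and without loss. Steps at $\lambda=d^k$ are known for kernel regression \cite{GMMM}, where they reflect the projection onto polynomials of degree $k$. Here they hold for all methods.

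Section~\ref{sec:res} contains the statements and Section~\ref{sec:prel} the tools. The theorems are proved in Section~\ref{sec:proofs}.

\section{Main results}\label{sec:res}

Let $\eta$ have intensity measure $\lambda\mu$. A \emph{reconstruction} is a random set $\hat A$ obtained measurably from $\eta\cap A$ and $\eta\setminus A$, possibly with independent auxiliary randomness. The perimeter $\Per_\mu$ with respect to $\mu$ is defined in Section~\ref{sec:prel}. The minimax error is
$$
\cR(\mu,\lambda,P)=\inf_{\hat A}\ \sup_{A:\ \Per_\mu(A)\le P}\E\mu(A\Delta\hat A).
$$
We treat two sequences of probability measures $\mu_d$ on $\R^d$, each with a scale factor $s$:
\begin{itemize}
\item[(B)] $\mu_d$ is the Lebesgue measure on the centred ball of volume one, and $s=(2\pi e)^{-1/2}$. Then $\Per_{\mu_d}$ is the usual perimeter inside the open ball.
\item[(G)] $\mu_d$ is the standard Gaussian measure $\gamma_d$, and $s=1$.
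\end{itemize}

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and put $I=\varphi\circ\Phi^{-1}$, with $I(0)=I(1)=0$. For an integer $k\ge0$ and a locally Lipschitz function $m:\R^\ell\to[0,1]$ define
$$
J_k(m)=\int\sqrt{(k+1)I(m)^2+|\nabla m|^2}\,d\gamma_\ell .
$$
The limit in our first theorem is
\begin{equation}\label{Rk}
R_k(P)=\sup\Big\{\int m\,d\gamma_1:\ m:\R\to[0,\tfrac12]\text{ Lipschitz},\ J_k(m)\le P\Big\}.
\end{equation}

\begin{theorem}\label{main}
Fix an integer $k\ge0$ and let $\lambda=\lambda(d)$ satisfy $\lambda/d^k\to\infty$ and $\lambda/d^{k+1}\to0$. In both cases {\rm(B)} and {\rm(G)}, for every $P>0$,
$$
\lim_{d\to\infty}\cR(\mu_d,\lambda,P)=R_k(sP).
$$
More precisely:
\begin{itemize}
\item[{\rm(a)}] If $\lambda/d^k\to\infty$, there is a reconstruction such that, uniformly over all Borel sets $A$,
$$
\E\mu_d(A\Delta\hat A)\le R_k\big(s\Per_{\mu_d}(A)\big)+o(1).
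$$
\item[{\rm(b)}] If $\lambda/d^{k+1}\to0$, then $\liminf_{d\to\infty}\cR(\mu_d,\lambda,P)\ge R_k(sP)$.
\end{itemize}
\end{theorem}

Put $P_k=\sqrt{(k+1)/(2\pi)}$. We show in Proposition~\ref{prop} that
\begin{equation}\label{linear}
R_k(P)\le\sqrt{\frac{\pi}{2(k+1)}}\,P,\qquad R_k(P)=\frac12\iff P\ge P_k,
\end{equation}
and that the two sides of the inequality are asymptotically equivalent as $k\to\infty$. Thus for subsets of the ball of volume one, with perimeter measured inside the ball, the optimal counterpart of \eqref{rsz} is
$$
\E\Vol(A\Delta\hat A)\le\frac{\Per(A)}{2\sqrt{e(k+1)}}+o(1),\qquad d^k\ll\lambda\ll d^{k+1}.
$$
The constant cannot be lowered. Indeed, one can beat a random guess on all sets of perimeter at most $P$ if and only if $P<\sqrt{e(k+1)}$.

\begin{corollary}\label{size}
Let $\lambda_d(\eps,P)$ be the infimum of the intensities $\lambda$ with $\cR(\mu_d,\lambda,P)\le\eps$. If $k\ge1$ and $R_k(sP)<\eps<R_{k-1}(sP)$, then
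$$
0<\liminf_{d\to\infty}\frac{\lambda_d(\eps,P)}{d^k}\le\limsup_{d\to\infty}\frac{\lambda_d(\eps,P)}{d^k}<\infty .
$$
For fixed $P$ and $\eps\to0$, this exponent satisfies $k\sim P^2/(4e\eps^2)$ in case {\rm(B)} and $k\sim\pi P^2/(2\eps^2)$ in case {\rm(G)}.
\end{corollary}

\begin{remark}\rm
The Poisson--Voronoi approximation is of no use in this range. Let $A$ be a half-space through the origin. By rotation invariance, $\E\mu_d(A\Delta A_\eta)$ equals $\pi^{-1}$ times the mean angle between a random point of law $\mu_d$ and its nearest neighbour in $\eta$, up to the probability $e^{-\lambda}$ that $\eta$ is empty. If $\lambda\to\infty$ and $\log\lambda=o(d)$, then with high probability all points of $\eta$ make an angle $\pi/2+o(1)$ with that point. So the error tends to $1/2$.
\end{remark}

Part (a) of Theorem~\ref{main} comes from the following dimension-free statement.

\begin{theorem}\label{iso}
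For every integer $k\ge0$ and every $\eps>0$ there is $M=M(k,\eps)$ with the following property. For every $d$ and every Borel set $A\subset\R^d$ there are polynomials $p_1,\dots,p_M$ on $\R^d$ of degree at most $k$ such that
\begin{equation}\label{iso1}
\int I\big(\gamma_d(A\mid p_1,\dots,p_M)\big)\,d\gamma_d\le\frac{\Per_{\gamma_d}(A)}{\sqrt{k+1}}+\eps .
\end{equation}
Moreover, for some polynomial $Q$ on $\R^M$ of degree at most $M$, the set $B=\{Q(p_1,\dots,p_M)>0\}$ satisfies
\begin{equation}\label{iso2}
\gamma_d(A\Delta B)\le R_k\big(\Per_{\gamma_d}(A)\big)+\eps .
\end{equation}
\end{theorem}

For $k=0$ the conditioning is trivial, and \eqref{iso1} is the Gaussian isoperimetric inequality. The bound \eqref{iso2} is optimal for every $k$, since a better one would contradict Theorem~\ref{main}(b) by the argument of Section~\ref{sec:up}.

The heuristic behind both theorems is as follows. A generic polynomial of degree $j$ in many variables, suitably normalised, behaves like a standard normal coordinate whose gradient has length $\sqrt j$. It is described by about $d^j$ numbers. A set of bounded perimeter depends essentially on boundedly many such coordinates. Those of degree at most $k$ can be learned from the sample. The others cannot, but any dependence on them costs $\sqrt{k+1}$ times the usual Gaussian perimeter.

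\medskip
We now return to the homogeneous process in $\R^d$. Let $\rho_d$ be the infimum of the constants $\rho$ for which some reconstruction satisfies
$$
\E\Vol(A\Delta\hat A)\le\rho\Per(A)\lambda^{-1/d}
$$
for all Borel sets $A$ of finite volume and perimeter. By scaling, $\rho_d$ does not depend on $\lambda$. For the Poisson--Voronoi approximation the best constant is $c_d$, by \eqref{rsz} and \eqref{vor} below. Stirling's formula gives $c_d\to1/(\pi\sqrt e)$.

\begin{theorem}\label{whole}
It holds that
$$
0.82<\frac{\sqrt e}{2}\le\liminf_{d\to\infty}\sqrt d\,\rho_d\le\limsup_{d\to\infty}\sqrt d\,\rho_d\le1.17 .
$$
\end{theorem}

To guarantee a given small error, the Poisson--Voronoi approximation therefore needs $d^{\,d/2+o(d)}$ times more points than are necessary. The upper bound is attained by an explicit reconstruction, which starts from the Voronoi approximation and corrects its low frequencies.

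\begin{remark}\rm
The sharp constant in \eqref{linear} and the lower bound in Theorem~\ref{whole} both have the form $\sqrt{\pi/2}/\Lambda$. Here $\Lambda^2$ is the level at which the eigenvalues of the relevant Laplacian begin to outnumber the sample. This suggests that $\sqrt d\,\rho_d\to\sqrt e/2$. We have not proved this. Our proof of Theorem~\ref{iso} needs $k$ to be fixed, and it gives no explicit bound on $M$. No claim is made about the computational cost of the reconstruction in Theorem~\ref{main}.
\end{remark}

\section{Preliminaries}\label{sec:prel}

We refer to \cite{AFP} for sets of finite perimeter, to \cite{NP} for Wiener chaos, and to \cite{BLM} for concentration and empirical processes.

Let $\mu$ be the Lebesgue measure, $\gamma_d$, or the uniform distribution on a convex body $W$. Define
$$
\Per_\mu(A)=\inf\liminf_{n\to\infty}\int|\nabla f_n|\,d\mu,
$$
the infimum being over sequences of smooth Lipschitz functions $f_n:\R^d\to[0,1]$ that converge to $\one_A$ in $L^1(\mu)$. Admitting all weakly differentiable $f_n$ does not change the value. For the Lebesgue measure this is the usual perimeter $\Per(A)$. For the uniform distribution it is the perimeter in the interior of $W$, divided by $\Vol(W)$.

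Apply the bound $\int|f(x+z)-f(x)|\,dx\le\int|\langle z,\nabla f\rangle|\,dx$ to the $f_n$. For a rotation invariant random vector $Z$ and $\Vol(A)<\infty$ this gives
\begin{equation}\label{shift}
\E\Vol(A\Delta(A+Z))\le\E|Z_1|\cdot\Per(A).
\end{equation}
If $Z$ has density $\lambda e^{-\lambda\kappa_d|z|^d}$, then $\E|Z_1|=c_d\lambda^{-1/d}$, and the left-hand side equals $\E\Vol(A\Delta A_\eta)$ by \cite[Lemma 4.1]{RSZ}. Hence
\begin{equation}\label{vor}
\E\Vol(A\Delta A_\eta)\le c_d\Per(A)\lambda^{-1/d}\quad\text{for all }\lambda>0.
\end{equation}

\medskip
The function $I$ is concave and symmetric about $1/2$. Bobkov's inequality \cite{Bob} implies that for locally Lipschitz $f:\R^\ell\to[0,1]$
\begin{equation}\label{bob}
I\Big(\int f\,d\gamma_\ell\Big)\le\int I(f)\,d\gamma_\ell+\int|\nabla f|\,d\gamma_\ell .
\end{equation}
In particular $I(\gamma_\ell(A))\le\Per_{\gamma_\ell}(A)$. The Ornstein--Uhlenbeck semigroup $T_t$ satisfies (see \cite{Led})
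\begin{equation}\label{ou}
\|\nabla T_t\one_A\|_1\le\Per_{\gamma_d}(A),\qquad\|\one_A-T_t\one_A\|_1\le2\sqrt t\,\Per_{\gamma_d}(A).
\end{equation}

The $j$-th Wiener chaos on $(\R^d,\gamma_d)$ consists of the polynomials $W_j(a)$ of degree $j$, indexed by symmetric $j$-tensors $a$, with $\E W_j(a)W_j(b)=j!\langle a,b\rangle$. The operator $T_t$ multiplies them by $e^{-jt}$. The product formula reads
\begin{equation}\label{prod}
W_i(a)W_j(b)=\sum_{r=0}^{\min(i,j)}r!\binom ir\binom jrW_{i+j-2r}(a\,\tilde\otimes_r\,b),
\end{equation}
where $a\,\tilde\otimes_r\,b$ is the symmetrised contraction of $r$ indices. The function $\langle\nabla W_i(a),\nabla W_j(b)\rangle$ is the same sum with the $r$-th term multiplied by $r$. A polynomial $f$ of degree at most $D$ satisfies
\begin{equation}\label{hyper}
\|\nabla f\|_2\le\sqrt D\,\|f\|_2,\qquad\|f\|_p\le(p-1)^{D/2}\|f\|_2\quad(p\ge2).
\end{equation}
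If $\Psi_1,\dots,\Psi_K$ are $L$-Lipschitz functions of a standard Gaussian vector, then Gaussian concentration gives
\begin{equation}\label{max}
\E\max_i(\E\Psi_i-\Psi_i)_+\le L\sqrt{2\log(K+1)}.
\end{equation}

\medskip
Let $\cB$ be a countable class of sets of Vapnik--Chervonenkis (VC) dimension at most $V$, and let $\mu$ be a probability measure. Suppose that $\hat A\in\cB$ minimises the number of wrongly labelled points among $n$ independent points of law $\mu$. Then, with an absolute constant $C$,
\begin{equation}\label{erm}
\E\mu(A\Delta\hat A)\le\inf_{B\in\cB}\mu(A\Delta B)+C\sqrt{V/n};
\end{equation}
see \cite[Chapter 13]{BLM}. If $H(x,\theta)$ is a polynomial of degree at most $D$ in $\theta\in\R^N$, then the sets $\{x:H(x,\theta)>0\}$ form a class of VC dimension at most $2N\log_2(8eD)$ \cite{GJ}.

It remains to collect the properties of the function \eqref{Rk}. We put $R_k(\infty)=1/2$.

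\begin{proposition}\label{prop}
\begin{itemize}
\item[{\rm(i)}] The relations \eqref{linear} hold, and $R_k(P)\sim P\sqrt{\pi/(2k)}$ as $k\to\infty$ for fixed $P>0$.
\item[{\rm(ii)}] $R_k$ is nondecreasing and continuous.
\item[{\rm(iii)}] Every locally Lipschitz $m:\R^\ell\to[0,1]$ satisfies $\int\min(m,1-m)\,d\gamma_\ell\le R_k(J_k(m))$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By concavity $I(a)\ge\sqrt{2/\pi}\,a$ on $[0,1/2]$, which gives the inequality in \eqref{linear}. Its right-hand side equals $1/2$ at $P=P_k$, and $m\equiv1/2$ has $J_k(m)=P_k$. This proves the equivalence.

Now fix $0<P'<P$ and define $t$ by $1-\Phi(t)=P'\sqrt{2\pi/(k+1)}$. Let $m$ vanish up to $t$, increase linearly to $1/2$ on $[t,t+w]$, and stay constant afterwards. For large $k$ we have $J_k(m)\le P'+\varphi(t)/2\le P$. As $w\to0$, $\int m\,d\gamma_1\to P'\sqrt{\pi/(2(k+1))}$. This gives the asymptotic formula.

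(ii) Monotonicity is clear. For $0<\theta<1$, the ratio $I(\theta a)/I(a)$ is continuous and less than $1$ on $(0,1/2]$, and tends to $\theta$ as $a\to0$. So there is $\theta'<1$ with $J_k(\theta m)\le\theta'J_k(m)$ whenever $0\le m\le1/2$. Thus $R_k(\theta'P)\ge\theta R_k(P)$ for all $P$, which implies continuity on $(0,\infty)$. Continuity at $0$ follows from (i).

(iii) We use Ehrhard's rearrangement \cite{Ehr}. Replacing $m$ by $\min(m,1-m)$ does not change $J_k(m)$, so assume $m\le1/2$. Multiplication by a compactly supported cut-off $0\le\zeta\le1$ increases $J_k$ by at most $\int|\nabla\zeta|\,d\gamma_\ell$. By (ii) we may therefore assume that $m$ is Lipschitz. Let $m_*$ be the nondecreasing function on $(\R,\gamma_1)$ with the same distribution as $m$. It is Lipschitz by the Gaussian isoperimetric inequality.

Each level set of $m_*$ is a point or an interval, and $m_*'=0$ almost everywhere on the intervals. Hence there is a Borel function $\alpha$ with values in $[0,\pi/2]$ such that, almost everywhere,
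$$
\sqrt{(k+1)I(m_*)^2+(m_*')^2}=\sqrt{k+1}\,I(m_*)\cos\alpha(m_*)+m_*'\sin\alpha(m_*).
$$
The first term has the same integral for $m_*$ and for $m$. For the second, the coarea formula and the isoperimetric inequality give
$$
\int m_*'\sin\alpha(m_*)\,d\gamma_1=\int I(\gamma_\ell(m>t))\sin\alpha(t)\,dt\le\int|\nabla m|\sin\alpha(m)\,d\gamma_\ell .
$$
By the Cauchy--Schwarz inequality in $\R^2$ we obtain $J_k(m_*)\le J_k(m)$, and the claim follows.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{The isoperimetric inequality of order $k$}

Fix a free ultrafilter on $\mathbb N$ and a sequence of dimensions $d_n$. In this subsection all limits in $n$ are taken along the ultrafilter, and norms and expectations of functions on $\R^{d_n}$ refer to $\gamma_{d_n}$. The following lemma is a qualitative form of the decompositions in \cite{Kane,DS}.

\begin{lemma}\label{decomp}
Let $q_n$ be polynomials on $\R^{d_n}$ of degree at most $D$ with $\|q_n\|_2\le1$, and let $\eps>0$. There are integers $j_1,\dots,j_\ell\ge1$, a polynomial $F$ on $\R^\ell$, and vectors $g_n=(g_n^1,\dots,g_n^\ell)$, bounded in $L^2$ and with $g_n^i$ in the $j_i$-th chaos, such that
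\begin{itemize}
\item[{\rm(a)}] $\lim\big(\|q_n-F(g_n)\|_2+\|\nabla(q_n-F(g_n))\|_2\big)\le\eps$;
\item[{\rm(b)}] $\langle\nabla g_n^i,\nabla g_n^l\rangle\to j_i\delta_{il}$ in $L^2$;
\item[{\rm(c)}] $g_n$ converges to a standard Gaussian vector in distribution, together with all moments.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cH_j$ be the space of $L^2$-bounded sequences $(f_n)$ with $f_n$ in the $j$-th chaos on $\R^{d_n}$. We give it the inner product $\lim\E f_nf_n'$ and identify sequences at distance zero. As an ultraproduct of Hilbert spaces, $\cH_j$ is a Hilbert space. Put $\cH_{\le j}=\cH_0\oplus\dots\oplus\cH_j$. By \eqref{hyper}, termwise multiplication is a continuous bilinear map $\cH_{\le i}\times\cH_{\le j}\to\cH_{\le i+j}$.

For $j\ge1$, call $g\in\cH_j$ \emph{primitive of order $j$} if it is orthogonal to all products $ff'$ with $f\in\cH_r$, $f'\in\cH_{j-r}$ and $0<r<j$. The primitive elements of a given order form a linear subspace.

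\emph{Step 1: primitive elements generate everything.} Let $\mathcal A_j$ be the closed linear span of $1$ and of all products of primitive elements whose orders add up to at most $j$. We show by induction that $\mathcal A_j=\cH_{\le j}$. This is clear for $j=0$.

For $j\ge1$, the induction hypothesis shows that $\mathcal A_j$ contains $\cH_{\le j-1}$. By continuity of multiplication it also contains all products $ff'$ as above. So an element of $\cH_{\le j}$ orthogonal to $\mathcal A_j$ lies in $\cH_j$ and is primitive. It then belongs to $\mathcal A_j$, and is zero.

Apply this to $(q_n)\in\cH_{\le D}$. We find finitely many primitive elements $g^1,\dots,g^\ell$, of orders $j_1,\dots,j_\ell$, and a polynomial $F$ such that $F(g_n)$ has degree at most $D$ and $\lim\|q_n-F(g_n)\|_2\le\eps/(1+\sqrt D)$. By Gram--Schmidt within each order we may take the $g^i$ orthonormal. Now (a) follows from \eqref{hyper}.

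\emph{Step 2: gradients of primitive elements.} Let $(W_j(b_n))$ be primitive and $0<r<j$. Regard $b_n$ as a bilinear form on $(\R^{d_n})^{\otimes r}\times(\R^{d_n})^{\otimes(j-r)}$, and denote its operator norm by $\|b_n\|_{(r)}$. Since $b_n$ is symmetric, this norm is attained at symmetric unit tensors $y_n,z_n$. By \eqref{prod},
$$
j!\,\|b_n\|_{(r)}=\E\big[W_j(b_n)W_r(y_n)W_{j-r}(z_n)\big]\to0 .
$$
Let $(W_i(a_n))\in\cH_i$ with $1\le i\le j$. For $1\le r\le i$ with $r<j$ we have
$$
\|a_n\,\tilde\otimes_r\,b_n\|\le\|a_n\|\,\|b_n\|_{(r)}\to0 .
$$
So in the expansion of $\langle\nabla W_i(a_n),\nabla W_j(b_n)\rangle$ only the term $r=i=j$ can survive. That term is the constant $j\,\E W_j(a_n)W_j(b_n)$. This proves (b).

\emph{Step 3: moments.} All moments of $g_n$ are bounded, by \eqref{hyper}. For a polynomial $H$ on $\R^\ell$, Gaussian integration by parts gives
$$
j_i\,\E\big[g_n^iH(g_n)\big]=\sum_l\E\big[\partial_lH(g_n)\langle\nabla g_n^i,\nabla g_n^l\rangle\big].
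$$
With (b) this yields $\lim\E[g_n^iH(g_n)]=\lim\E\partial_iH(g_n)$. This recursion characterises the moments of the standard Gaussian vector, so (c) follows by the method of moments.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iso}]
Suppose that the theorem fails for some $k$ and some $\eps_0>0$. Then for each $n$ there is a set $A_n\subset\R^{d_n}$ for which no choice of polynomials works with $M=n$ and $\eps=\eps_0$. If the perimeter of a set is at least $P_k$, constant polynomials work, because $I\le(2\pi)^{-1/2}$ and $R_k(P_k)=1/2$. Hence
$$
P:=\lim\Per_{\gamma_{d_n}}(A_n)\le P_k .
$$
Fix $0<\eps<1/4$, to be chosen at the end.

\emph{Step 1: passage to a fixed dimension.} Choose $t>0$ with $2\sqrt tP_k\le\eps/2$, and then $D$ with $\sup_{j>D}\sqrt j\,e^{-jt}\le\eps/2$. Let $q_n$ be the orthogonal projection of $T_t\one_{A_n}$ onto the polynomials of degree at most $D$. By \eqref{ou},
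$$
\|q_n-\one_{A_n}\|_1\le\eps,\qquad\|\nabla q_n\|_1\le\Per_{\gamma_{d_n}}(A_n)+\eps .
$$
Take $F$ and $g_n$ from Lemma~\ref{decomp}, and let $f$ be $F$ truncated to $[0,1]$. Then
\begin{equation}\label{close}
\lim\|f(g_n)-\one_{A_n}\|_1\le2\eps,\qquad\lim\|\nabla(F(g_n))\|_1\le P+2\eps .
\end{equation}
By part (b) of the lemma, $|\nabla(F(g_n))|^2-\sum_ij_i(\partial_iF(g_n))^2\to0$ in $L^1$. Let $G$ be a standard Gaussian vector in $\R^\ell$. Part (c) now gives
\begin{equation}\label{weighted}
\E\Big(\sum_ij_i\,(\partial_iF(G))^2\Big)^{1/2}\le P+2\eps .
\end{equation}
The first bound in \eqref{close} implies $\E\min(f(G),1-f(G))\le2\eps$. By Jensen's inequality, $\E I(f(G))\le I(2\eps)$.

\emph{Step 2: conditional isoperimetry.} Split the coordinates of $\R^\ell$ into $u$, those with $j_i\le k$, and $v$, those with $j_i\ge k+1$. Write accordingly $G=(U,V)$ and $g_n=(u_n,v_n)$, and put
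$$
m(u)=\E f(u,V).
$$
If there are no $u$-coordinates, $m$ is a constant. The function $m$ is locally Lipschitz, and $|\nabla m(u)|\le\E|\nabla_uf(u,V)|$ for almost every $u$. Inequality \eqref{bob} in the variable $v$ gives
$$
I(m(u))\le\E I(f(u,V))+\E|\nabla_vf(u,V)|.
$$
Combine the two bounds by the triangle inequality in $\R^2$ and integrate over $u$:
$$
J_k(m)\le\sqrt{k+1}\,\E I(f(G))+\E\sqrt{|\nabla_uf(G)|^2+(k+1)|\nabla_vf(G)|^2}.
$$
Since $|\partial_if|\le|\partial_iF|$, the last term is at most the left-hand side of \eqref{weighted}. Therefore
\begin{equation}\label{Jm}
J_k(m)\le P':=P+2\eps+\sqrt{k+1}\,I(2\eps).
\end{equation}

\emph{Step 3: return to $A_n$.} The components of $u_n$ are polynomials of degree at most $k$. Let $a$ be $m$ truncated to $[\eps,1-\eps]$. By concavity, $I(y)\le I(a)+I'(a)(y-a)$ for all $y\in[0,1]$. Hence
$$
\E I\big(\gamma_{d_n}(A_n\mid u_n)\big)\le\E\big[I(a(u_n))+I'(a(u_n))(\one_{A_n}-a(u_n))\big].
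$$
By \eqref{close}, replacing $\one_{A_n}$ by $f(g_n)$ changes the limit of the right-hand side by at most $2\eps I'(\eps)\le2I(\eps)$. After this replacement the limit is $\E[I(a)+I'(a)(m-a)](U)$. The expression in brackets equals $I(m)$ where $a=m$, and is at most $I(\eps)$ elsewhere. With \eqref{Jm} we get
\begin{equation}\label{end1}
\lim\E I\big(\gamma_{d_n}(A_n\mid u_n)\big)\le\E I(m(U))+3I(\eps)\le\frac{P'}{\sqrt{k+1}}+3I(\eps).
\end{equation}

Next choose a nonzero polynomial $Q$ with $\E|Q(U)-m(U)+\frac12|\le\eps$, and put $B_n=\{Q(u_n)>0\}$. As $\P(Q(U)=0)=0$, it follows from \eqref{close} that
$$
\lim\gamma_{d_n}(A_n\Delta B_n)\le2\eps+\E\big|f(G)-\one\{Q(U)>0\}\big|=2\eps+\E\big|m(U)-\one\{Q(U)>0\}\big|.
$$
Pointwise, $|m-\one\{Q>0\}|\le\min(m,1-m)+2|Q-m+\frac12|$. So \eqref{Jm} and Proposition~\ref{prop} give
\begin{equation}\label{end2}
\lim\gamma_{d_n}(A_n\Delta B_n)\le R_k(P')+4\eps .
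\end{equation}

As $\eps\to0$ we have $P'\to P$, and $R_k$ is continuous. Thus for small $\eps$, \eqref{end1} and \eqref{end2} show that $A_n$ satisfies \eqref{iso1} and \eqref{iso2} with error $\eps_0$ for infinitely many $n$. The number $\ell$ and the polynomial $Q$ do not depend on $n$. Taking $n>\max(\ell,\deg Q)$ and padding $u_n$ with constants gives a contradiction.
\end{proof}

\subsection{The optimal reconstruction}\label{sec:up}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(a)}]
\emph{Case {\rm(G)}.} Let $\cB_M$ be the class of sets $\{Q(p_1,\dots,p_M)>0\}$ with $\deg p_i\le k$ and $\deg Q\le M$, all coefficients being rational. The zero set of a nonzero polynomial is null, so rationality is no restriction in \eqref{iso2}. Hence there are numbers $\eps_M\to0$ such that, for all $d$ and $A$,
$$
\inf_{B\in\cB_M}\gamma_d(A\Delta B)\le R_k(\Per_{\gamma_d}(A))+\eps_M .
$$
The class is described by $M\binom{d+k}k+\binom{2M}M$ coefficients, and $Q(p_1(x),\dots,p_M(x))$ is a polynomial of degree at most $M+1$ in them. So its VC dimension is at most $C_{M,k}d^k$.

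Let $M=M(d)\to\infty$ so slowly that $C_{M,k}d^k/\lambda\to0$. Let $\hat A$ be the first set, in a fixed enumeration of $\cB_M$, that minimises the number of wrongly labelled points of $\eta$. With probability tending to one, $\eta$ has at least $\lambda/2$ points. Conditioning on their number and using \eqref{erm} proves the claim.

\emph{Case {\rm(B)}.} Let $r_d=\kappa_d^{-1/d}$ be the radius of the ball, so that $r_d/\sqrt d\to s$. Define $\Theta:\R^{d+2}\setminus\{0\}\to\R^d$ by
$$
\Theta(x)=r_d\,(x_1,\dots,x_d)/|x| .
$$
If $X$ has law $\gamma_{d+2}$, then $\Theta(X)$ has law $\mu_d$ and is independent of $|X|$. Moreover, $\|D\Theta(x)\|\le r_d/|x|$ and $\E|X|^{-1}\le(\E|X|^{-2})^{1/2}=d^{-1/2}$. Composing approximating functions with $\Theta$ gives
$$
\Per_{\gamma_{d+2}}(\Theta^{-1}A)\le\frac{r_d}{\sqrt d}\Per_{\mu_d}(A).
$$
Lift each point $y\in\eta$ independently to a point with the conditional law of $X$ given $\Theta(X)=y$. This produces a Poisson process of intensity measure $\lambda\gamma_{d+2}$, labelled by $\Theta^{-1}A$. Let $\hat A'$ be its reconstruction from case (G), and put $w(y)=\gamma_{d+2}(\hat A'\mid\Theta=y)$.

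Set $\hat A=\{w>\tau\}$, where $\tau$ is independent and uniform on $[0,1]$. Then
$$
\E\mu_d(A\Delta\hat A)=\E\int|\one_A-w|\,d\mu_d=\E\gamma_{d+2}(\Theta^{-1}A\,\Delta\,\hat A').
$$
The claim follows because $R_k$ is continuous and eventually constant.
\end{proof}

\subsection{Sets that cannot be reconstructed}

Both lower bounds use sublevel sets of a Gaussian random function. Let $\mu$ be $\gamma_d$ or the uniform distribution on a convex body, with $d\ge2$. Let $\psi_1,\dots,\psi_N$ be orthonormal in $L^2(\mu)$, smooth outside the origin, with integrable gradients, and such that $\sum_i\psi_i^2\equiv N$. For a standard Gaussian vector $\xi\in\R^N$, independent of $\eta$ and of the auxiliary randomness, put
$$
g=N^{-1/2}\sum_{i=1}^N\xi_i\psi_i,\qquad\Lambda^2=N^{-1}\sum_{i=1}^N|\nabla\psi_i|^2 .
$$

\begin{lemma}\label{random}
Let $m:\R^d\to(0,1/2]$ be Lipschitz and bounded away from zero, and let $A=\{g<\Phi^{-1}(m)\}$. Then
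\begin{equation}\label{meanper}
\E\Per_\mu(A)\le\int\sqrt{\Lambda^2I(m)^2+|\nabla m|^2}\,d\mu,
\end{equation}
and every reconstruction satisfies
\begin{equation}\label{bits}
\E\Big(\int m\,d\mu-\mu(A\Delta\hat A)\Big)_+\le3\Big(\frac{\lambda+1}N\Big)^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
Put $h=\Phi^{-1}(m)$ and $f_\delta=\min(1,(h-g)_+/\delta)$. Then $f_\delta\to\one_A$ pointwise as $\delta\to0$. The variable $g(x)$ is standard normal for every $x\ne0$. Since its variance does not depend on $x$, it is independent of $\nabla g(x)$. Also $\E|\nabla g|^2=\Lambda^2$. So for almost every $x$,
$$
\E|\nabla f_\delta|\le\frac{\Phi(h)-\Phi(h-\delta)}\delta\sqrt{\Lambda^2+|\nabla h|^2}.
$$
We have $\varphi(h)=I(m)$ and $\varphi(h)\nabla h=\nabla m$. Fatou's lemma and dominated convergence now give \eqref{meanper}, which is the Kac--Rice bound.

For \eqref{bits}, condition on $\eta$ and on the auxiliary randomness. If $\eta$ has $n$ points, then $\hat A$ is one of at most $2^n$ fixed sets $B$. For each of them put
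$$
\Psi_B(\xi)=\int|f_\delta-\one_B|\,d\mu .
$$
By orthonormality, $\Psi_B$ is Lipschitz in $\xi$ with constant $1/(\delta\sqrt N)$. Furthermore $\E\int|f_\delta-\one_A|\,d\mu\le\delta/2$. Since $\P(x\in A)=m(x)\le1/2$, we have $\E\mu(A\Delta B)\ge\int m\,d\mu$, and so $\E\Psi_B\ge\int m\,d\mu-\delta/2$. Therefore
$$
\int m\,d\mu-\mu(A\Delta B)\le\frac\delta2+(\E\Psi_B-\Psi_B)+\int|f_\delta-\one_A|\,d\mu .
$$
By \eqref{max}, the conditional version of the left-hand side of \eqref{bits} is at most $\delta+\delta^{-1}\sqrt{2(n+1)/N}$. Choose $\delta=((n+1)/N)^{1/4}$ and average over $n$ by Jensen's inequality.
\end{proof}

The proof uses only that $\hat A$ takes at most $2^n$ values. The lower bounds thus also hold for $n$ points chosen adaptively.

\begin{proof}[Proof of Theorem~\ref{main}{\rm(b)}]
Let $\eps>0$. By Proposition~\ref{prop}(ii) there is a Lipschitz function $m_0:\R\to[0,1/2]$ with
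$$
J_k(m_0)<sP,\qquad\int m_0\,d\gamma_1>R_k(sP)-\eps .
$$
Replacing $m_0$ by $\max(m_0,\delta)$ with small $\delta>0$, we may assume that it is bounded away from zero. Put $m(x)=m_0(x_1/s)$.

Let $\psi_1,\dots,\psi_N$ be an orthonormal basis of the spherical harmonics of degree $k+1$, extended to $\R^d\setminus\{0\}$ as homogeneous functions of degree zero. Since $\mu_d$ is rotation invariant, Lemma~\ref{random} applies, with
$$
N\sim\frac{d^{k+1}}{(k+1)!},\qquad\Lambda^2(x)=\frac{(k+1)(k+d-1)}{|x|^2}.
$$
In both cases (B) and (G), $\sqrt d/|x|\to1/s$ in $L^1(\mu_d)$, and the law of $x_1/s$ tends to $\gamma_1$ in total variation. So \eqref{meanper} gives
$$
\limsup_{d\to\infty}\E\Per_{\mu_d}(A)\le J_k(m_0)/s<P .
$$
By Markov's inequality, the event $E=\{\Per_{\mu_d}(A)\le P\}$ has probability at least some $c>0$ for large $d$. It depends only on $\xi$. By \eqref{bits}, every reconstruction satisfies
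$$
\E\big[\mu_d(A\Delta\hat A)\mid E\big]\ge\int m\,d\mu_d-\frac3c\Big(\frac{\lambda+1}N\Big)^{1/4}.
$$
Hence the right-hand side is a lower bound for $\cR(\mu_d,\lambda,P)$. It tends to $\int m_0\,d\gamma_1>R_k(sP)-\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{size}]
By thinning, $\cR$ is nonincreasing in $\lambda$. If $\lambda_d/d^k\to\infty$ along a subsequence, then Theorem~\ref{main}(a) shows that the intensity $\lambda_d/2$ eventually gives an error below $\eps$. This contradicts the definition of $\lambda_d$.

If $\lambda_d/d^k\to0$ along a subsequence, apply Theorem~\ref{main}(b) with $k-1$ in place of $k$. The intensity $\lambda_d+d^{k-1/2}$ then eventually gives an error above $\eps$, again a contradiction. The asymptotic formula for $k$ follows from Proposition~\ref{prop}(i).
\end{proof}

\subsection{The homogeneous process}

For $\theta>0$ define $\Lambda_\theta$ by $\kappa_d(\Lambda_\theta/2\pi)^d=\theta\lambda$. For $\theta=d$ and for $\theta=1/d$, Stirling's formula gives
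\begin{equation}\label{weyl}
\Lambda_\theta\sim\sqrt{2\pi d/e}\ \lambda^{1/d},\quad d\to\infty .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{whole}]
\emph{Lower bound.} Let $\mu$ be the uniform distribution on $W=[0,L]^d$. Let the $\psi_i$ be the real orthonormal trigonometric functions with frequencies in $(2\pi/L)\mathbb Z^d$ of length at most $\Lambda_d$. Then $\sum\psi_i^2\equiv N$, $\Lambda\le\Lambda_d$, and $N/L^d\to d\lambda$ as $L\to\infty$.

Take $m\equiv1/2$ and $A=\{g<0\}\cap W$. The points of $\eta$ outside $W$ carry no information about $A$ and count as auxiliary randomness. Lemma~\ref{random}, with intensity $\lambda L^d$, gives for every reconstruction
$$
\E\Vol(A\Delta\hat A)\ge L^d\Big(\frac12-3\Big(\frac{\lambda L^d+1}N\Big)^{1/4}\Big),\qquad
\E\Per(A)\le\frac{L^d\Lambda_d}{\sqrt{2\pi}}+2dL^{d-1}.
$$
Letting $L\to\infty$ we obtain
$$
\rho_d\ge(1-6d^{-1/4})\sqrt{\pi/2}\ \lambda^{1/d}/\Lambda_d .
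$$
By \eqref{weyl}, the right-hand side is asymptotic to $\sqrt e/(2\sqrt d)$.

\emph{Upper bound.} Write $\Lambda=\Lambda_{1/d}$. Let $K$ be the function whose Fourier transform is the indicator of $\{|\omega|\le\Lambda\}$, so that $\|K\|_2^2=\lambda/d$. Split $\eta$ by fair coin tosses into independent processes $\eta'$ and $\eta''$ of intensity $\lambda/2$. Let $A'=A_{\eta'}$ be the Poisson--Voronoi approximation built from $\eta'$, and put
$$
\hat f=K*\one_{A'}+\frac2\lambda\sum_{y\in\eta''}\big(\one_A(y)-\one_{A'}(y)\big)K(\cdot-y).
$$
The sum has almost surely finitely many nonzero terms, and $\hat f$ is computed from the data. Given $\eta'$, its mean is $K*\one_A$. The variance formula for Poisson sums and \eqref{vor} give
$$
\E\|\hat f-K*\one_A\|_2^2=\frac2\lambda\|K\|_2^2\,\E\Vol(A\Delta A')\le\frac{4c_d}d\Per(A)\lambda^{-1/d}.
$$

We bound the bias by the heat semigroup argument of \cite{Led,KOS}. Let $Z$ be centred Gaussian with covariance $2t$ times the identity. Plancherel's theorem and \eqref{shift} yield
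$$
(1-e^{-t\Lambda^2})\|\one_A-K*\one_A\|_2^2\le\tfrac12\E\Vol(A\Delta(A+Z))\le\sqrt{t/\pi}\,\Per(A).
$$
For $t=5/(4\Lambda^2)$ this gives $\|\one_A-K*\one_A\|_2^2\le0.885\Per(A)/\Lambda$.

Finally we round $\hat f$ at a random threshold, as in \cite{KKMS}. Let $\tau$ be independent, with density $4\min(a,1-a)$ on $[0,1]$, and put $\hat A=\{\hat f>\tau\}$. For all real $a$ we have $\P(\tau<a)\le2a^2$ and $\P(\tau\ge a)\le2(1-a)^2$. Hence
$$
\E\Vol(A\Delta\hat A)\le2\,\E\|\hat f-\one_A\|_2^2\le\Big(\frac{1.77\,\lambda^{1/d}}\Lambda+\frac{8c_d}d\Big)\Per(A)\lambda^{-1/d}.
$$
The constants $c_d$ are bounded, and $1.77\sqrt{e/(2\pi)}<1.17$. So \eqref{weyl} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP}
L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of bounded variation and free discontinuity problems} (2000), Oxford University Press.

\bibitem{Bob}
S. G. Bobkov, \emph{An isoperimetric inequality on the discrete cube, and an elementary proof of the isoperimetric inequality in Gauss space}, Ann. Probab. \textbf{25} (1997), 206--214.

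\bibitem{BLM}
S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration inequalities} (2013), Oxford University Press.

\bibitem{DMN}
A. De, E. Mossel and J. Neeman, \emph{Noise stability is computable and approximately low-dimensional}, Theory Comput. \textbf{15} (2019).

\bibitem{DS}
A. De and R. A. Servedio, \emph{Efficient deterministic approximate counting for low-degree polynomial threshold functions}, Proc. 46th STOC (2014), 832--841.

\bibitem{Ehr}
A. Ehrhard, \emph{In\'egalit\'es isop\'erim\'etriques et int\'egrales de Dirichlet gaussiennes}, Ann. Sci. \'Ecole Norm. Sup. \textbf{17} (1984), 317--332.

\bibitem{GMMM}
B. Ghorbani, S. Mei, T. Misiakiewicz and A. Montanari, \emph{Linearized two-layers neural networks in high dimension}, Ann. Statist. \textbf{49} (2021), 1029--1054.

\bibitem{GJ}
P. W. Goldberg and M. R. Jerrum, \emph{Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers}, Mach. Learn. \textbf{18} (1995), 131--148.

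\bibitem{HR}
M. Heveling and M. Reitzner, \emph{Poisson--Voronoi approximation}, Ann. Appl. Probab. \textbf{19} (2009), 719--736.

\bibitem{KKMS}
A. T. Kalai, A. R. Klivans, Y. Mansour and R. A. Servedio, \emph{Agnostically learning halfspaces}, SIAM J. Comput. \textbf{37} (2008), 1777--1805.

\bibitem{Kane}
D. M. Kane, \emph{A structure theorem for poorly anticoncentrated polynomials of Gaussians and applications to the study of polynomial threshold functions}, Ann. Probab. \textbf{45} (2017), 1612--1679.

\bibitem{KT}
E. Khmaladze and N. Toronjadze, \emph{On the almost sure coverage property of Voronoi tessellation: the $\R^1$ case}, Adv. Appl. Probab. \textbf{33} (2001), 756--764.

\bibitem{KOS}
A. R. Klivans, R. O'Donnell and R. A. Servedio, \emph{Learning geometric concepts via Gaussian surface area}, Proc. 49th FOCS (2008), 541--550.

\bibitem{KTs}
A. P. Korostelev and A. B. Tsybakov, \emph{Minimax theory of image reconstruction}, Lecture Notes in Statistics \textbf{82} (1993), Springer.

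\bibitem{LSY}
R. Lachi\`eze-Rey, M. Schulte and J. E. Yukich, \emph{Normal approximation for stabilizing functionals}, Ann. Appl. Probab. \textbf{29} (2019), 931--993.

\bibitem{LV}
R. Lachi\`eze-Rey and S. Vega, \emph{Boundary density and Voronoi set estimation for irregular sets}, Trans. Amer. Math. Soc. \textbf{369} (2017), 4953--4976.

\bibitem{Led}
M. Ledoux, \emph{Semigroup proofs of the isoperimetric inequality in Euclidean and Gauss space}, Bull. Sci. Math. \textbf{118} (1994), 485--510.

\bibitem{NP}
I. Nourdin and G. Peccati, \emph{Normal approximations with Malliavin calculus} (2012), Cambridge University Press.

\bibitem{Pen}
M. D. Penrose, \emph{Laws of large numbers in stochastic geometry with statistical applications}, Bernoulli \textbf{13} (2007), 1124--1150.

\bibitem{RSZ}
M. Reitzner, E. Spodarev and D. Zaporozhets, \emph{Set reconstruction by Voronoi cells}, Adv. Appl. Probab. \textbf{44} (2012), 938--953; arXiv:1111.4169.

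\bibitem{RS}
M. Reitzner and A. Strotmann, \emph{Poisson--Delaunay approximation}, arXiv:2410.23003.

\bibitem{Sch}
M. Schulte, \emph{A central limit theorem for the Poisson--Voronoi approximation}, Adv. Appl. Math. \textbf{49} (2012), 285--306.

\bibitem{TY}
C. Th\"ale and J. E. Yukich, \emph{Asymptotic theory for statistics of the Poisson--Voronoi approximation}, Bernoulli \textbf{22} (2016), 2372--2400.

\end{thebibliography}
\end{document}
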